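\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\s}{\mathsf{s}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Rs}{R_{\mathrm{sub}}}
\newcommand{\Rn}{R_{\mathrm{nbd}}}
\newcommand{\cD}{\mathcal{D}}

\title{A Short Proof of the Minimax Rate for Counting Motifs\\ in a Sampled Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex of a graph is kept with probability $p$, and that we wish to estimate the number of induced copies of a connected $k$-vertex motif from the subgraph that remains. Klusowski and Wu showed that, over graphs with maximum degree at most $d$ and at most $s$ copies, the minimax mean squared error is
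\[
\Theta_k\left(\Big(\frac{s}{p^k}\vee\frac{sd^{k-1}}{p}\Big)\wedge s^2\right).
\]
We give a short, self-contained proof. The lower bound comes from one Bayes calculation, in which each of many disjoint blocks stores a bit as a parity that the sample rarely reveals. It needs no algebra of subgraph counts and no total variation estimates. The same calculation gives the minimax rate under neighborhood sampling for every connected motif, extending the earlier lower bounds for cliques and for motifs on at most four vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

A large network is often seen only through a random sample of its vertices, and the numbers of edges, triangles or other small motifs must then be estimated. The classical method is that of Horvitz and Thompson \cite{HT52}, which divides the observed count by the probability of observing a given copy. Klusowski and Wu \cite{KW18} proved that under a degree constraint this method is minimax rate optimal for every connected motif. Bhattacharya, Das and Mukherjee \cite{BDM22} later characterized, for non-induced counts, when it is consistent and asymptotically normal.

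Most of the work in the optimality theorem lies in the lower bound, for which we know of no earlier proof other than that of \cite{KW18}. The purpose of this paper is to give a simpler one.

\subsection{Sampling model}

Fix a connected graph $h$ on $k$ vertices. A \emph{copy} of $h$ in a finite simple graph $G$ is a vertex set $T$ such that the induced subgraph $G[T]$ is isomorphic to $h$. The number of copies is $\s(h,G)$. Let $S$ contain each vertex of $G$ independently with probability $p\in(0,1)$, and put $q=1-p$.

\paragraph{Subgraph sampling.} We observe the labeled graph $G[S]$.

\paragraph{Neighborhood sampling.} We observe $V(G)$, the set $S$, and every edge with an endpoint in $S$.

\medskip\noindent
Writing $\sfd(G)$ for the maximum degree, we denote the minimax risk
\[
\inf_{\widetilde\s}\ \sup_{G:\ \sfd(G)\le d,\ \s(h,G)\le s}\E_G|\widetilde\s-\s(h,G)|^2
\]
by $\Rs$ in the first model and by $\Rn$ in the second. Here $d$ and $s$ are positive integers.

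\subsection{Main results}

The main theorem of \cite{KW18}, Theorem 1 there, states that
\begin{equation}\label{eq:main}
\Rs=\Theta_k\left(\Big(\frac{s}{p^k}\vee\frac{sd^{k-1}}{p}\Big)\wedge s^2\right)
\end{equation}
when $p$ is bounded away from one. Its proof takes $d$ and $s$ to be large in terms of $k$. We prove \eqref{eq:main}, with explicit constants, for all $s\ge1$ and $d\ge\sfd(h)$. For smaller $d$ no admissible graph contains $h$.

The original lower bound has four ingredients:
\begin{itemize}
\item a pair of graphs with matching counts of small connected subgraphs, obtained by linear algebra or from \cite{ELS79};
\item the theorem of Whitney and Kocay \cite{Whitney32,Kocay82} that connected subgraph counts determine disconnected ones, which leads to a total variation bound;
\item a general theorem from \cite{KW18cc} that converts such a bound into a minimax lower bound;
\item two blow-up constructions for large degrees, each with its own analysis.
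\end{itemize}
We replace the first three by Lemma~\ref{lem:parity}, and the fourth by a count of twin classes (Lemma~\ref{lem:twins}).

The idea is as follows. Take many disjoint copies of $h$. In each, delete a random set of vertices whose size is even with probability $\theta$, where $\theta$ is unknown. The expected number of surviving copies is proportional to $\theta$. But a block says nothing about $\theta$ unless all $k$ of its positions are sampled, so only a fraction $p^k$ of the blocks is useful. This gives the term $s/p^k$. For the term $sd^{k-1}/p$, we randomly delete a single vertex on which about $d^{k-1}$ copies depend.

The same two lemmas determine $\Rn$ for every connected motif (Theorem~\ref{thm:nbd}). In \cite{KW18} the lower bound is given for cliques and for $k\le4$, and is conjectured in general. The proof of \eqref{eq:main} does not depend on this extension.

Two statements of \cite{KW18} need correction. First, the explicit factor $k2^k$ in the variance bound accompanying \eqref{eq:main} is too small for some large motifs. We prove the bound with $(2e)^k$, and Appendix~\ref{app:constant} shows that $k2^k$ is false. This does not affect \eqref{eq:main}. Second, for $k\ge4$ the rate under neighborhood sampling is the larger of the two expressions in \cite[Theorem 3]{KW18}, and not the smaller (Remark~\ref{rmk:compare}).

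Several of our tools are borrowed. The estimators, the use of independent blocks, and the use of blow-ups by either cliques or independent sets come from \cite{KW18}, where blow-ups are credited to \cite{ELS79}. The variance formula is Hoeffding's orthogonal decomposition, and local counts play the same role in \cite{BDM22}. Beta-binomial priors are classical in finite population minimax theory \cite{HL50}, and posterior variance bounds for network experiments appear in \cite{KA26}. Hiding a bit in a parity is a standard device, used for example in sketching lower bounds for subgraph counts \cite{KKP18}. Our contribution is to combine such a prior with the parity device, so that matching subgraph counts becomes unnecessary.

\subsection{Notations}

We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum. The constants in $\Theta_k$ and $\gtrsim$ depend only on $k$ and on a fixed upper bound for $p$ that is less than one. The open and closed neighborhoods of a vertex $u$ are $N(u)$ and $N[u]$. To round sizes we use, for $x\ge1$,
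\[
\langle x\rangle=1\vee\lfloor x/k\rfloor .
\]
Thus $x/(2k)\le\langle x\rangle\le x$, and either $\langle x\rangle=1$ or $k\langle x\rangle\le x$.

\subsection{Organization}

Section~\ref{sec:upper} states the two theorems and proves their upper bounds. Section~\ref{sec:lower} proves the lower bounds. The complete proof of \eqref{eq:main} consists of Section~\ref{sec:upper-sub}, Lemma~\ref{lem:parity}, Lemma~\ref{lem:twins}(a) and Section~\ref{sec:lower-sub}. Section~\ref{sec:discussion} lists open questions.

\section{Methodologies and performance guarantees}\label{sec:upper}

\subsection{Subgraph sampling}\label{sec:upper-sub}

The Horvitz--Thompson estimator is $\widehat\s=\s(h,G[S])/p^k$.

\begin{theorem}[Subgraph sampling]\label{thm:sub}
Let $h$ be a connected graph on $k$ vertices. If $\sfd(G)\le d$, then
\begin{equation}\label{eq:HT}
\E_G|\widehat\s-\s(h,G)|^2\le(2e)^k\,\s(h,G)\Big(\frac1{p^k}\vee\frac{d^{k-1}}p\Big).
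\end{equation}
Moreover, for all $d\ge\sfd(h)$, $s\ge1$ and $p\in(0,1)$,
\[
\frac{q^2}{72\,(2k)^{k-1}}\,\Phi\le\Rs\le(2e)^k\,\Phi,
\qquad\text{where }\ \Phi=\Big(\frac{s}{p^k}\vee\frac{sd^{k-1}}{p}\Big)\wedge s^2 .
\]
\end{theorem}

\begin{proof}[Proof of the upper bounds]
Let $\s_W$ be the number of copies containing the vertex set $W$. If $1\le|W|=j\le k$, then
\begin{equation}\label{eq:local}
\s_W\le\binom{kd}{k-j}\le e^kd^{k-j}.
\end{equation}
Indeed, since $h$ is connected, a copy $T\supseteq W$ is found in full by breadth-first search in $G[T]$ started from $W$. Let the search inspect the $G$-neighbors of each vertex in a fixed order. It makes at most $kd$ inspections, exactly $k-j$ of which add a vertex, and the times of these determine $T$.

Put $\beta_v=\mathbf 1\{v\in S\}/p$ and $\varepsilon_v=\beta_v-1$, and write $\beta_W$ and $\varepsilon_W$ for the products over $v\in W$. The $\varepsilon_W$ are orthogonal, with $\E\varepsilon_W^2=(q/p)^{|W|}$. Summing over copies $T$ gives $\widehat\s=\sum_T\beta_T=\sum_W\s_W\varepsilon_W$. Hence $\widehat\s$ has mean $\s_\emptyset=\s(h,G)$, and
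\begin{equation}\label{eq:var}
\Var(\widehat\s)=\sum_{j=1}^k\Big(\frac qp\Big)^{j}\sum_{|W|=j}\s_W^2
\le e^k\,\s(h,G)\sum_{j=1}^k\binom kj\frac{d^{k-j}}{p^j}.
\end{equation}
The inequality uses \eqref{eq:local} and $\sum_{|W|=j}\s_W=\binom kj\s(h,G)$. The geometric sequence $d^{k-j}/p^j$ is largest at $j=1$ or $j=k$, which gives \eqref{eq:HT}. The estimator $0$ has risk at most $s^2$, so $\Rs\le(2e)^k\Phi$.
\end{proof}

\subsection{Neighborhood sampling}

Let $k\ge2$. Under neighborhood sampling $G[T]$ is known as soon as all but one vertex of $T$ is sampled. We may therefore use the estimators
\[
\widehat\s_\lambda=\sum_T\Big[(1-\lambda k)\beta_T+\lambda\sum_{v\in T}\beta_{T\setminus\{v\}}\Big],
\]
where $T$ ranges over copies. These are the unbiased linear estimators of \cite{KW18}, reparametrized. Put
\[
(\lambda,\varphi)=
\begin{cases}
(1/k,\ d/p^{k-1})&\text{if }pd\le1,\\
(1,\ d^{k-2}/p^2)&\text{if }pd>1.
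\end{cases}
\]

\begin{theorem}[Neighborhood sampling]\label{thm:nbd}
Let $h$ be a connected graph on $k\ge2$ vertices. If $\sfd(G)\le d$, then
\[
\E_G|\widehat\s_\lambda-\s(h,G)|^2\le k^2(2e)^k\,\s(h,G)\,\varphi .
\]
Moreover, if $d\ge k-1$, $s\ge1$ and $p$ is bounded away from one, then $\Rn=\Theta_k(s\varphi\wedge s^2)$.
\end{theorem}

\begin{proof}[Proof of the upper bounds]
Expanding as before gives $\widehat\s_\lambda=\sum_W(1-\lambda|W|)\,\s_W\varepsilon_W$. So $\widehat\s_\lambda$ is unbiased, and its variance satisfies \eqref{eq:var} with the $j$th term multiplied by $(1-\lambda j)^2\le k^2$. If $pd\le1$, the term $j=k$ vanishes, and the largest remaining value of $d^{k-j}/p^j$ is at $j=k-1$. If $pd>1$, the term $j=1$ vanishes, and the largest remaining value is at $j=2$. In both cases that value is $\varphi$. The estimator $0$ again gives $s^2$.
\end{proof}

\begin{remark}\label{rmk:compare}
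In \cite[Theorem 3]{KW18} and the conjecture that follows it, $\varphi$ is replaced by the minimum of $d/p^{k-1}$ and $d^{k-2}/p^2$. This agrees with $\varphi$ for $k\le3$. For $k\ge4$, $\varphi$ is the maximum of the two, which is also what the case analysis in \cite{KW18} points to. For cliques we have $\s_W\le d^{k-|W|}$, so the factor $e^k$ can be dropped from both variance bounds.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Auxiliary results}

Let $t\ge1$, and let $(H_\xi)_{\xi\in\{0,1\}^t}$ be graphs whose vertices lie in a common finite set. We sample all of them at once by drawing $S$ from that set. Call the coordinates of $\xi$ \emph{switches}, and call $\xi$ \emph{even} or \emph{odd} according to its number of ones. Given $S$, a switch is \emph{hidden} if, for every $\xi$, flipping it leaves the observation from $H_\xi$ unchanged.

\begin{lemma}\label{lem:parity}
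Suppose that $\sfd(H_\xi)\le d$ and $\s(h,H_\xi)\le M$ for all $\xi$, where $1\le M\le s$. Let $\delta$ be the average of $\s(h,H_\xi)$ over even $\xi$ minus its average over odd $\xi$. Let $\rho$ be the probability that no switch is hidden. Then, in either sampling model, the minimax risk is at least
\[
\frac{(1-\rho)^2\delta^2}{72M^2}\Big(\frac{sM}{\rho}\wedge s^2\Big).
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor s/M\rfloor$. Draw $\theta$ uniformly from $[0,1]$, and then $X_1,\dots,X_n$ i.i.d.\ Bernoulli$(\theta)$. Independently for each $i$, draw $\xi^i$ uniformly from the even vectors if $X_i=1$ and from the odd vectors if $X_i=0$. Let $G$ be the disjoint union of the blocks $H_{\xi^1},\dots,H_{\xi^n}$. Since $h$ is connected, $\s(h,G)=\sum_i\s(h,H_{\xi^i})\le s$. It thus suffices to bound the Bayes risk for this prior.

Let $I$ be the set of blocks with no hidden switch. In every other block, withhold the first hidden switch. Give the statistician the data $\cD$ consisting of $S$ and all switches that are not withheld; these determine the observation. Any $t-1$ coordinates of a uniform vector of given parity are independent fair bits. Hence, given $S$, \emph{the switches revealed outside $I$ are fair bits, independent of $\theta$, of all the $X_i$, and of the blocks in $I$.}

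For $i\notin I$, the revealed switches have one even and one odd completion. Let $w_i$ be the number of copies in the even completion minus the number in the odd one, and put $w=\sum_{i\notin I}w_i$. Given $S$, each completion is uniform in its parity class, so $\E w=n(1-\rho)\delta$. We have
\[
\s(h,G)=Z+\sum_{i\notin I}w_iX_i,
\]
where $Z$ and the $w_i$ are functions of $\cD$. Therefore $\E[\s(h,G)\mid\cD,\theta]=Z+w\theta$, and the Bayes risk is at least
\[
\E\,\Var(\s(h,G)\mid\cD)\ge\E\big[w^2\,\Var(\theta\mid\cD)\big].
\]

Fix $S$ and put $m=|I|$. The posterior of $\theta$ depends only on $(X_i)_{i\in I}$, which is independent of $w$. Its mean is $(1+\sum_{i\in I}X_i)/(m+2)$, by Laplace's rule of succession. The expected posterior variance is the mean squared error of this rule, namely
\[
\frac{\E[m\theta(1-\theta)+(1-2\theta)^2]}{(m+2)^2}=\frac1{6(m+2)}.
\]
Averaging over $S$ and applying the Cauchy--Schwarz inequality, we find that the Bayes risk is at least
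\[
\E\,\frac{w^2}{6(|I|+2)}\ge\frac{(\E w)^2}{6(\E|I|+2)}=\frac{n^2(1-\rho)^2\delta^2}{6(n\rho+2)}.
\]
To finish, use $n\ge s/(2M)$ and $n\rho+2\le3\,(s\rho/M\vee1)$.
\end{proof}

Next we need a graph in which one vertex lies in every copy of $h$. A \emph{blow-up} of a graph replaces each vertex $z$ by a nonempty set $V_z$, and each edge by a complete bipartite graph. It is \emph{open} if every $V_z$ is an independent set, and \emph{closed} if every $V_z$ is a clique. A \emph{transversal} is a set with one vertex from each $V_z$.

Vertices $u,v$ are \emph{open twins} if $N(u)=N(v)$, and \emph{closed twins} if $N[u]=N[v]$. Each of these is an equivalence relation, and twins remain twins in any induced subgraph containing them.

\begin{lemma}\label{lem:twins}
If $k\ge2$, there are distinct vertices $u,v$ of $h$ and a type, open or closed, such that every blow-up $H$ of $h$ of that type has the following properties.
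\begin{itemize}
\item[(a)] Every copy of $h$ in $H$ meets both $V_u$ and $V_v$.
\item[(b)] The graph $H'$ obtained from $H$ by flipping the adjacency of all pairs between $V_u$ and $V_v$ contains no copy of $h$.
\end{itemize}
\end{lemma}

\begin{proof}
If no two distinct vertices of $h$ are open twins, take the open type and any $u\ne v$. Otherwise take the closed type and distinct open twins $u,v$, which are necessarily nonadjacent. A closed twin $z\ne u$ of $u$ would lie in $N(u)=N(v)$, giving $v\in N[z]=N[u]$. So there is no such $z$, and the same holds for $v$. In both cases, $\{u\}$ and $\{v\}$ are twin classes of the chosen type.

Let $C_1,\dots,C_c$ be the twin classes of $h$ of this type, and put $B_i=\bigcup_{z\in C_i}V_z$. The vertices of each $B_i$ are mutual twins in $H$. A copy of $h$ has $c$ twin classes, so it must meet every $B_i$. Since $V_u$ and $V_v$ are among the $B_i$, this proves (a).

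The vertices of each $B_i$ are also mutual twins in $H'$. A copy of $h$ in $H'$ would therefore meet every $B_i$, and these intersections would be exactly its twin classes. Its number of adjacent pairs of twin classes would then differ by one from that of $h$, which is impossible.
\end{proof}

\subsection{Subgraph sampling}\label{sec:lower-sub}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sub}]
We apply Lemma~\ref{lem:parity} twice. In both applications a switch deletes a vertex, and it is hidden exactly when that vertex is not in $S$.

\paragraph{The term $s/p^k$.} Use one switch for each vertex of $h$, and let $H_\xi=h-\{z:\xi_z=1\}$. The count is $1$ if $\xi=0$ and is $0$ otherwise. Thus $M=1$, $\delta=2^{1-k}$ and $\rho=p^k$, so
\begin{equation}\label{eq:lb1}
\Rs\ge\frac{q^2}{72\cdot4^{k-1}}\Big(\frac s{p^k}\wedge s^2\Big).
\end{equation}
This completes the proof if $k=1$, so assume $k\ge2$.

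\paragraph{The term $sd^{k-1}/p$.} Put $x=d\wedge s^{1/(k-1)}$ and $\ell=\langle x\rangle$. Let $H$ be the blow-up from Lemma~\ref{lem:twins} with $V_u=\{u\}$ and all other sets of size $\ell$. Put $M=\s(h,H)$. Every transversal is a copy, so
\[
M\ge\ell^{k-1}\ge\frac{d^{k-1}\wedge s}{(2k)^{k-1}}.
\]
By Lemma~\ref{lem:twins}(a), every copy contains $u$. If $\ell=1$ then $H=h$, and otherwise $H$ has at most $k\ell\le x$ vertices. In either case $\sfd(H)\le d$ and $M\le x^{k-1}\le s$.

Use a single switch, with $H_0=H$ and $H_1=H-u$. Then $\delta=M$ and $\rho=p$, so
\begin{equation}\label{eq:lb2}
\Rs\ge\frac{q^2}{72}\Big(\frac{sM}p\wedge s^2\Big)\ge\frac{q^2}{72\,(2k)^{k-1}}\Big(\frac{sd^{k-1}}p\wedge s^2\Big).
\end{equation}
The larger of \eqref{eq:lb1} and \eqref{eq:lb2} gives the theorem.
\end{proof}

\begin{remark}
For $k\ge2$, a switch may remove the edges at a vertex instead of deleting the vertex. The counts are unchanged and $\rho$ does not increase. The lower bound therefore holds even if the estimator knows $V(G)$.
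\end{remark}

\subsection{Neighborhood sampling}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:nbd}]
Now a switch controls all edges between two sets of a blow-up, and it is hidden whenever $S$ misses both sets. These two sets will have at most $1/p$ vertices each, so that $1-\rho\ge q^{2/p}\ge e^{-2/q}\gtrsim1$.

\paragraph{Case I: $pd\le1$.} Put $x=d\wedge s^{1/k}$ and $\ell=\langle x\rangle\le1/p$. Use $t=\binom k2$ switches, and regard $\xi$ as the edge set of a graph on $\{1,\dots,k\}$. Let $H_\xi$ be its open blow-up with all sets of size $\ell$. Take $M=\binom{k\ell}k$, which lies between $\ell^k$ and $(k\ell)^k$. Since $\ell=1$ or $k\ell\le x$, we have $M\le s$ and $\sfd(H_\xi)\le d$.

A $k$-set that misses some $V_z$ is unaffected by the switches at $z$, so it contributes nothing to $\delta$. A transversal is a copy exactly when the graph $\xi$ is isomorphic to $h$, and all such $\xi$ have the same parity. Hence $|\delta|\ge2^{1-t}\ell^k\gtrsim M$.

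If no switch is hidden, then $S$ meets at least $k-1$ of the sets, so $\rho\le k(p\ell)^{k-1}$. Lemma~\ref{lem:parity} gives
\[
\Rn\gtrsim\frac{sx}{p^{k-1}}\wedge s^2 .
\]
If $x=d$, this is the claim. Otherwise $x/p^{k-1}\ge x^k=s$, and the right side equals $s^2$.

\paragraph{Case II: $pd>1$.} Choose $\alpha\in[0,1]$ with $\varphi^\alpha=\varphi\wedge s$, and put $x=d^\alpha$ and $y=p^{-\alpha}$. Then $1\le y\le x\le d$, $y\le1/p$ and $y^2x^{k-2}=\varphi\wedge s$.

Let $H$ and $H'$ be as in Lemma~\ref{lem:twins}, with $V_u$ and $V_v$ of size $a=\langle y\rangle$ and all other sets of size $\ell=\langle x\rangle\ge a$. Put $M=\s(h,H)$. Counting transversals and using part (a), we get
\[
a^2\ell^{k-2}\le M\le a^2(k\ell)^{k-2}.
\]
In particular $M\gtrsim\varphi\wedge s$. If $\ell=1$ then $H=h$, and otherwise $k\ell\le x$. In either case $M\le s$, and both graphs have maximum degree at most $d$.

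Use a single switch, with $H_0=H$ and $H_1=H'$. Part (b) gives $\delta=M$, so Lemma~\ref{lem:parity} yields $\Rn\gtrsim sM\gtrsim s\varphi\wedge s^2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We leave two questions open.
\begin{itemize}
\item The constants in Theorem~\ref{thm:sub} are far apart when $k$ is large. The best constant in \eqref{eq:HT} has exponential growth rate between $e$ and $2e$, by Appendix~\ref{app:constant}, and we do not know its value.
\item Lemma~\ref{lem:parity} applies without change when each sampled vertex reveals a ball of larger radius, a model raised in \cite{KW18}. What remains there is to find families whose switches are likely to be hidden, together with matching estimators.
\end{itemize}

\appendix
\section{The constant in the variance bound}\label{app:constant}

In \cite[Theorem 1]{KW18}, inequality \eqref{eq:HT} is stated with $k2^k$ in place of $(2e)^k$. The argument there bounds the number of copies sharing $j$ vertices with a given copy by $\binom kjd^{k-j}$. This overlooks the different ways in which the other $k-j$ vertices can be attached. The following example, which is not used elsewhere, shows that the constant itself has to change.

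\begin{proposition}
For every $0<C<e$, inequality \eqref{eq:HT} with $kC^k$ in place of $(2e)^k$ fails for some $h$, $G$, $d$ and $p$.
\end{proposition}

\begin{proof}
By Stirling's formula we can fix $b$ such that $\gamma:=b^{b-1}/b!>C^b$. Let $m\to\infty$, and put $k=mb$, $d=m^2+m$ and $p=1/d$. Form $G$ from an $m$-clique $U$ by making each of its vertices the root of a separate complete $m^2$-ary tree of depth $b$. Then $\sfd(G)\le d$.

In each tree, the number of $b$-vertex subtrees containing the root is the Fuss--Catalan number
\[
\frac1b\binom{m^2b}{b-1}=(\gamma+o(1))\,d^{b-1}.
\]
Choosing one such subtree at each root gives $(\gamma+o(1))^md^{k-m}$ connected $k$-sets. The isomorphism type of such a set is determined by how many subtrees of each rooted shape it uses, so only $m^{O(1)}$ types occur. Some connected $h$ therefore has $\s(h,G)\ge(\gamma+o(1))^md^{k-m}$.

Every copy of this $h$ contains $U$, the only $m$-clique of $G$. The term $W=U$ in the identity in \eqref{eq:var} gives
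\[
\Var(\widehat\s)\ge(d-1)^m\,\s(h,G)^2\ge(\gamma+o(1))^m\,d^k\,\s(h,G).
\]
The proposed upper bound equals $mb\,(C^b)^md^k\,\s(h,G)$, which is smaller for large $m$.
\end{proof}

\end{document}
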